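\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\calS}{\mathcal S}
\newcommand{\calB}{\mathcal B}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\HH}{\mathbb H_r}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=3pt}

\title[Escaping and non-escaping dimensions]{Hausdorff Dimensions of Escaping and Non-escaping Sets of Entire Functions with Two Singular Values}
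\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37F10; Secondary: 37F35, 30D05, 30C62}
\keywords{Speiser class; escaping set; Julia set; Hausdorff dimension; quasiconformal surgery; Belyi polynomial.}

\begin{document}
\begin{abstract}
Given $d\in[1,2]$ and $h\in(1,2]$, we construct a transcendental entire function with two critical values and no finite asymptotic value such that the escaping set has Hausdorff dimension $d$ and the rest of the Julia set has Hausdorff dimension $h$. The range of pairs and the number of singular values are both optimal. This extends a theorem of Fu and Su, who prescribed $d$ alone with three singular values. It also shows that every number in $(1,2]$ is the dimension of a Julia set in the Speiser class, which settles a problem of Albrecht and Bishop.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For a transcendental entire function $F$ with iterates $F^n$, the \emph{escaping set} is
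\[
 I(F)=\{z\in\C:F^n(z)\to\infty\}.
\]
The \emph{Julia set} $J(F)$ is the complement of the largest open set on which the iterates are normal. We write $S(F)$ for the closure in $\C$ of the set of critical values and finite asymptotic values of $F$. Its points are the \emph{singular values}; infinity is not counted among them.

The function $F$ belongs to the Eremenko--Lyubich class $\calB$ if $S(F)$ is bounded, and to the Speiser class $\calS$ if $S(F)$ is finite. For $F\in\calB$, the escaping set lies in the Julia set \cite[Theorem~1]{EL}. Hence $J(F)$ splits into an escaping and a non-escaping part, and we ask which Hausdorff dimensions the two parts can have. Two restrictions are known:
\begin{equation}\label{eq:range}
 1\le\dimH I(F)\le2\quad\text{and}\quad 1<\dimH\bigl(J(F)\setminus I(F)\bigr)\le2 .
\end{equation}
The first holds because $I(F)$ contains continua (see \cite[Theorem~9.1]{BR}). The second is due to Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ}.

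In the class $\calB$, Stallard \cite{Stallard} realized every value in $(1,2]$ as $\dimH J(F)$, and Rempe and Stallard \cite[Corollary~1.2]{RS} realized every value in $[1,2]$ as $\dimH I(F)$. The first Julia sets of dimension less than two in $\calS$ were found by Albrecht and Bishop \cite[Theorem~1.1]{AB}. Their dimensions come arbitrarily close to one, and they left open whether all values between one and two occur. Recently Fu and Su \cite[Theorem~1.1]{FS} solved the corresponding problem for escaping sets: each $d\in[1,2]$ equals $\dimH I(F)$ for some $F$ with $S(F)\subset\{-1,0,1\}$. Their functions have the asymptotic value $0$, and their theorem does not prescribe the dimension of $J(F)$ or of its non-escaping part.

More is known when poles are allowed. Bergweiler and Cui obtained all Julia dimensions for meromorphic functions with finitely many singular values \cite{BC1}, and then all admissible pairs of escaping and Julia dimensions \cite[Theorem~1.4]{BC2}.

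Our main theorem says that \eqref{eq:range} is the only restriction for entire functions, even with two singular values. Recall that $F\in\calB$ is of \emph{disjoint type} if $S(F)$ lies in the immediate basin of an attracting fixed point. Put $M(r,F)=\max_{|z|=r}|F(z)|$.

\begin{theorem}\label{thm:main}
Let $d\in[1,2]$ and $h\in(1,2]$. There is a transcendental entire function $F$ with exactly two singular values such that
\[
 \dimH I(F)=d\quad\text{and}\quad \dimH\bigl(J(F)\setminus I(F)\bigr)=h .
\]
Either one of the following properties may be required in addition:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F$ has no finite asymptotic value;
\item the local degrees of $F$ are bounded.
\end{enumerate}
If $h<2$, then $F$ is of disjoint type. If $1<d<2$, then $\log\log M(r,F)=O\bigl((\log r)^{1/(d-1)}\bigr)$.
\end{theorem}

Two singular values are needed. A transcendental entire function with only one has the form $ae^{bz}+c$, and its escaping set has dimension two by McMullen's theorem \cite{McMullen}. Since $\dimH J(F)=\max\{d,h\}$, Theorem~\ref{thm:main} and \eqref{eq:range} give the entire counterpart of the theorem of Bergweiler and Cui.

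\begin{corollary}\label{cor:pairs}
As $F$ ranges over $\calB$, over $\calS$, or over the transcendental entire functions with two critical values and no finite asymptotic value, the pair $(\dimH I(F),\dimH J(F))$ takes exactly the values
\[
 \{(d_I,d_J):1\le d_I\le d_J\le2,\ d_J>1\}.
\]
\end{corollary}

In particular, the problem of Albrecht and Bishop has a positive answer. The choice $h\le d$ shows that the growth bound of Bergweiler, Karpi\'nska and Stallard \cite{BKS} is sharp in $\calS$ for Julia sets; for escaping sets this was shown in \cite{FS}. The reduction from three singular values to two is the smallest part of the improvement, since squaring a function of \cite{FS} already merges the values $\pm1$. The main gains are the independent second dimension and property~(a). We do not decide whether (a) and (b) can hold together when $d<2$.

The proof does not rely on the results of \cite{FS}, and it has two steps. First we build, for each $d$, a function $f$ with singular values $\pm1$ and one thin tract. As in Bishop's work \cite{Bishop}, $f$ is the hyperbolic cosine of a conformal coordinate on the complement of $f^{-1}([-1,1])$. As in \cite{AB,FS}, long slits absorb the surplus of edges along the tract. For $1<d<2$, the width of the tract is that of Stallard's examples \cite{Stallard}. In place of the folding theorem we use a single explicit quasiregular map. It interpolates between Chebyshev polynomials in $e^\zeta$ on successive horizontal strips, in the spirit of the strip gluing of Bergweiler and Eremenko \cite{BE}. Its dilatation tends to one along the tract, so H\"older estimates are enough to control the correction map. Cutting the model along a sparse family of slits removes the asymptotic value.

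In the second step we take $F=Q\circ f$ for a polynomial $Q$. All these functions have escaping dimension $d$. A high iterate of a quadratic polynomial supplied by Shishikura's theorem makes the non-escaping dimension nearly two. One fixed Belyi polynomial then brings the number of singular values back to two; compare the use of Belyi polynomials by DeMarco, Koch and McMullen \cite{DKM}. Multiplying by a small constant moves the non-escaping dimension towards one, as it does for the functions studied in \cite{UZ,BCW}. A continuity argument of the kind used in \cite{BC1} gives the values in between.

Section~\ref{sec:prelim} lists the known results that we use and proves a covering lemma. The function $f$ is constructed in Section~\ref{sec:model} and estimated in Section~\ref{sec:geometry}. Section~\ref{sec:escaping} computes the escaping dimension, and Section~\ref{sec:nonescaping} adjusts the non-escaping dimension.

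\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and a quasiconformal estimate}

We write $\HH$ for the right half-plane, $\UU$ for the upper half-plane and $D(z,r)$ for an open disk. The letters $c,C$ denote positive constants that may change from line to line. The relation $u\asymp v$ means $cv\le u\le Cv$, and $u\sim v$ means $u/v\to1$. Standard facts on quasiconformal maps and moduli of curve families can be found in \cite{Ahlfors}.

\begin{lemma}\label{lem:holder}
Let $\chi$ be a $K$-quasiconformal embedding of $D(z_0,r)$ into a horizontal strip of width $2\pi$, where $K\le2$. Then, with an absolute constant $C$,
\[
 |\chi(z)-\chi(z')|\le C\bigl(|z-z'|/r\bigr)^{1/K}\quad\text{for }z,z'\in D(z_0,3r/4).
\]
\end{lemma}
\begin{proof}
We may take $z_0=0$ and $r=1$. Write $\chi=\chi_2\circ\chi_1$, where $\chi_1$ is a $K$-quasiconformal self-map of the unit disk fixing $0$ and $\chi_2$ is holomorphic. Mori's theorem gives $|\chi_1(z)-\chi_1(z')|\le16|z-z'|^{1/K}$ on the closed disk. Applied to $\chi_1^{-1}$, it shows that $|\chi_1|\le1-64^{-2}$ on $D(0,3/4)$. On the disk of this radius, the Schwarz--Pick lemma bounds $|\chi_2'|$ by an absolute constant.
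\end{proof}

\subsection{Results from dynamics and arithmetic}

We shall use the following facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:growth} Let $F\in\calB$ and $q\ge1$. If $\log\log M(r,F)=O((\log r)^{q+\varepsilon})$ for every $\varepsilon>0$, then $\dimH I(F)\ge1+1/q$ \cite[Theorem~1.2]{BKS}.

\item\label{F:area} Let $F\in\calB$ and $R>0$, and let $\Theta(r)$ be the measure of $\{\theta\in[0,2\pi]:|F(re^{i\theta})|<R\}$. If $\liminf_{r\to\infty}(\log r)^{-1}\int_1^r\Theta(t)\,dt/t>0$, then $I(F)$ has zero area \cite[Theorem~7]{EL}.

\item\label{F:plane} If $F\in\calS$ and every singular value is mapped to a repelling fixed point, then $J(F)=\C$. This follows from the classification of Fatou components, since $F$ has neither wandering nor Baker domains \cite{EL}.

\item\label{F:stable} Let $F\in\calS$, and suppose that $\lambda F$ is of disjoint type for all $\lambda$ near $\lambda_0\ne0$. Then, near $\lambda_0$, the sets $J(\lambda F)$ are given by a holomorphic motion that conjugates the dynamics \cite[Section~8]{EL}.

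\item\label{F:quadratic} For every $h<2$, there is a polynomial $P(z)=z^2+a$ with periodic critical point and $\dimH J(P)>h$. Indeed, the hyperbolic dimension of $z^2+a$ is a lower bound for the dimension of the Julia set. It is lower semicontinuous in $a$ and equals two at some points of the boundary of the Mandelbrot set \cite[proof of Theorem~B]{Shishikura}. Parameters with periodic critical point accumulate at every point of this boundary.

\item\label{F:bowen} If $P$ is a hyperbolic polynomial, $w\in J(P)$ and $0<t<\dimH J(P)$, then the sums $\sum_{P^n(z)=w}|(P^n)'(z)|^{-t}$ tend to infinity with $n$. This is a consequence of Bowen's formula; see \cite{PU}.

\item\label{F:belyi} For every finite set $V$ of algebraic numbers, there is a nonconstant polynomial $B$ such that $\{0,1\}$ contains $B(V)$ and all finite critical values of $B$ (\cite{Belyi}; see \cite[Theorem~2.3]{DKM}).
\end{enumerate}

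\begin{lemma}\label{lem:continuity}
In the situation of \ref{F:stable}, the function $\lambda\mapsto\dimH(J(\lambda F)\setminus I(\lambda F))$ is continuous at $\lambda_0$.
\end{lemma}
\begin{proof}
By \cite[Theorem~1]{BersRoyden}, the maps of the motion extend to $K_\lambda$-quasiconformal homeomorphisms of $\C$, with $K_\lambda\to1$ as $\lambda\to\lambda_0$. They conjugate the dynamics on the Julia sets, so they match the non-escaping parts. Both they and their inverses are locally $1/K_\lambda$-H\"older. Hence they change dimension by a factor between $1/K_\lambda$ and $K_\lambda$.
\end{proof}

If $f$ is entire and $Q$ is a nonconstant polynomial, every finite asymptotic value of $Q\circ f$ is the image under $Q$ of one of $f$. With the chain rule, this gives
\begin{equation}\label{eq:composition}
 S(Q\circ f)\subset Q(S(f))\cup\{\text{critical values of }Q\}.
\end{equation}

\subsection{A covering lemma}

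For $F\in\calB$, $s>0$ and $w\notin S(F)\cup\{F(0)\}$, put
\[
 L_s(F,w)=\sum_{F(z)=w}\left|\frac{w}{zF'(z)}\right|^s .
\]
Let $X_R=\{z:|F^n(z)|\ge R\text{ for all }n\ge0\}$, and let $\widehat D(w,r)=\{we^\xi:|\xi|<r\}$ denote a disk of the metric $|dz|/|z|$. The next lemma combines the standard arguments in \cite[Section~3]{BCW} and \cite[Section~2.4]{FS}.

\begin{lemma}\label{lem:cover}
Suppose that $S(F)\cup\{F(0)\}\subset D(0,e^{-2}R)$ and that $8^sL_s(F,w)\le1/2$ for $|w|\ge R$.
\begin{enumerate}
\item We have $\dimH(X_R\setminus I(F))\le s$.
\item If $X_R$ is covered by disks $\widehat D(w_j,r_j)$ with $w_j\in X_R$, $r_j\le1$ and $\sum_jr_j^sL_s(F,w_j)<\infty$, then $\dimH I(F)\le s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $\widehat D(w,r)$ admissible if $w\in X_R$ and $r\le1$. Every inverse branch $\phi$ of $F$ at such a point $w$ is univalent and zero-free on $\widehat D(w,2)$. Put $z=\phi(w)$ and $\varrho=|w/(zF'(z))|$. Koebe's growth theorem for $\xi\mapsto\log\phi(we^\xi)$ gives $\phi(\widehat D(w,r))\subset\widehat D(z,4\varrho r)$. If this disk meets $X_R$, it lies in an admissible disk of radius $8\varrho r\le r$. Thus $X_R\cap F^{-1}(\widehat D(w,r))$ is covered by admissible disks whose radii have $s$th powers summing to at most $8^sr^sL_s(F,w)\le r^s/2$.

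Start with a family $\mathcal C_0$ of admissible disks for which $A=\sum r_j^sL_s(F,w_j)$ is finite, and apply this operation $n\ge1$ times. Since $F(X_R)\subset X_R$, we obtain a cover of $X_R\cap F^{-n}(\bigcup\mathcal C_0)$ whose sum of $s$th powers is at most $8^s2^{1-n}A$. These bounds are summable in $n$. Therefore the points of $X_R$ whose orbits visit $\bigcup\mathcal C_0$ infinitely often form a set of zero $s$-dimensional measure.

For (1), let $\mathcal C_0$ be a finite cover of $X_R\cap D(0,k)$, and take the union over $k\in\mathbb N$. For (2), the given cover yields $\dimH X_R\le s$. Moreover, $I(F)\subset\bigcup_nF^{-n}(X_R)$, and preimages under a nonconstant holomorphic map do not increase dimension.
\end{proof}

\section{The comb model and its entire function}\label{sec:model}

Fix $d\in[1,2]$ and set $p=(d-1)^{-1}-1\in[0,\infty]$.

\subsection{The width and the edge numbers}

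For $y\ge100$, define
\[
 \omega(y)=\begin{cases}
 \exp\bigl((\log\log y)^2\bigr),&d=1,\\
 (\log y)^p,&1<d<2,\\
 \log\log y,&d=2.
 \end{cases}
\]
Put $\omega(y)=\omega(100)$ for $0\le y\le100$, and let $\beta(y)=y/\omega(y)$. As $y\to\infty$, the function $\omega$ increases to infinity, $y\omega'/\omega\to0$, and
\begin{equation}\label{eq:omega}
 \frac{\log\omega(y)}{\log\log y}\to p,\qquad \log\omega(y)=O\bigl((\log\log y)^2\bigr).
\end{equation}
Thus $\beta$ is Lipschitz, $\beta'\to0$ and $\beta(y)=y^{1-o(1)}$. Also $\beta(y')\asymp\beta(y)$ when $y'\asymp y$.

Let $H(y)=\frac\pi2\int_1^ydt/\beta(t)$. Then $e^{H}$ grows faster than every power of $y$. Define integers
\[
 N_0=0,\qquad N_n=n+\lfloor e^{H(2\pi n)}\rfloor\quad(n\ge1),\qquad M_n=N_{n+1}-N_n\ge1.
\]
Let $m:[0,\infty)\to[0,\infty)$ be the homeomorphism that satisfies $m(2\pi n)=2\pi N_n$ and is linear, with slope $M_n$, on $[2\pi n,2\pi(n+1)]$. The mean value theorem gives $M_n\sim\pi^2e^{H(2\pi n)}/\beta(2\pi n)$, while $m\sim2\pi e^H$. Consequently,
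\begin{equation}\label{eq:m}
 M_{n+1}\sim M_n\to\infty,\qquad \frac{m'(y)}{m(y)}\sim\frac{\pi}{2\beta(y)},\qquad \log m(y)=O(\omega(y)\log y).
\end{equation}
In particular, $\log m(y)=o(\beta(y))$.

\subsection{The quasiregular model}

On $\Pi=\{x+iy:y>0,\ 0<x<\beta(y)\}$, define
\begin{equation}\label{eq:E}
 E(x+iy)=i\,m(y)\exp\left(-\frac{\pi ix}{2\beta(y)}\right).
\end{equation}
This map extends to a homeomorphism from $\overline\Pi$ onto the closed first quadrant, with $E(iy)=im(y)$ and $E(\beta(y)+iy)=m(y)$.

\begin{lemma}\label{lem:E}
The map $E$ is quasiconformal, and its dilatation tends to one uniformly as $y\to\infty$. Its derivatives are bounded on bounded sets.
\end{lemma}
\begin{proof}
Outside a discrete family of horizontal segments,
\[
 \partial_x\log E=-i\,\frac{\pi}{2\beta},\qquad
 \partial_y\log E=\frac{\pi}{2\beta}\left(\frac{2\beta m'}{\pi m}+i\,\frac{x\beta'}{\beta}\right).
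\]
The ratio $2\beta m'/(\pi m)$ is a positive constant near $y=0$ and tends to one by \eqref{eq:m}. Hence it lies between two positive constants. The term $x\beta'/\beta$ has modulus at most $|\beta'|$, which is bounded and tends to zero. This proves the statements on the dilatation. The derivatives of $E$ are $O(m/\beta)$, which is bounded for bounded $y$.
\end{proof}

Next consider the comb map
\[
 \kappa(t)=t+2\log(1-e^{-t}),\qquad \kappa'(t)=\coth(t/2),\qquad t\in\HH .
\]
On the half-strip $|\Ima t|<\pi$, it equals $2\log(2\sinh(t/2))$ and is conformal onto the strip $|\Ima\zeta|<\pi$. Since $\kappa(t+2\pi i)=\kappa(t)+2\pi i$, it maps $\HH$ conformally onto the complement of the rays
\[
 \ell_n=\{\xi+(2n+1)\pi i:\xi\le\log4\},\qquad n\in\Z.
\]
For $2\pi n<y<2\pi(n+1)$, its boundary value is $\kappa(iy)=\log(2-2\cos y)+(2n+1)\pi i$. So this segment is folded at its midpoint onto $\ell_n$. For $t=x+iy\in\HH$, the formulas give
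\begin{gather}
 |\Ima\kappa(t)-y|<\pi,\qquad 2\log(1-e^{-x})\le\Rea\kappa(t)\le x+\log4,\label{eq:kappa}\\
 |\kappa'(t)|\le\frac{C}{\dist(t,2\pi i\Z)}\quad\text{if }x\le1.\label{eq:kappader}
\end{gather}

Let $\Gamma$ be the curve $\gamma(y)=\kappa(\beta(y)+iy)$, $y>0$. It is simple and tends to infinity in both directions. As $y\to0$, its real part tends to $-\infty$ and its imaginary part stays bounded. The component of $\C\setminus\Gamma$ to its left is
\[
 G_0=\kappa(\Pi)\cup\bigcup_{n\ge0}\ell_n .
\]
Our model is the map
\begin{equation}\label{eq:g}
 g=\cosh\circ E\circ\kappa^{-1}\quad\text{on }\kappa(\Pi).
\end{equation}

\begin{lemma}\label{lem:g}
The map $g$ extends continuously to $G_0\cup\Gamma$. It is real on $\Gamma$ and takes values in $[-1,1]$ on the rays $\ell_n$. It is quasiregular in $G_0$, and its dilatation tends to one uniformly as $\Ima\zeta\to\infty$.
\end{lemma}
\begin{proof}
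On $\Gamma$ we have $g(\gamma(y))=\cosh m(y)$. The two sides of a point of $\ell_n$ correspond to points $iy,iy'$ with $y+y'=2\pi(2n+1)$. By linearity, $m(y)+m(y')=2\pi(N_n+N_{n+1})$. Hence the two boundary values $\cos m(y)$ and $\cos m(y')$ agree.

The conformal map $\kappa^{-1}$ is bounded on bounded sets, so it has finite Dirichlet integral over them. By Lemma~\ref{lem:E}, so does $g$. Being continuous across the rays, $g$ belongs to $W^{1,2}_{\mathrm{loc}}(G_0)$. Its dilatation at $\kappa(t)$ equals that of $E$ at $t$. Lemma~\ref{lem:E} and \eqref{eq:kappa} complete the proof.
\end{proof}

\subsection{Cuts and uniformization}

According to the alternative required in Theorem~\ref{thm:main}, put
\[
 \calK=\{2^{2^k}:k\ge1\}\quad\text{in case (a)},\qquad \calK=\varnothing\quad\text{in case (b)}.
\]
We call the rays $\ell_n$ with $n\in\calK$ the \emph{cuts}, and set $G=G_0\setminus\bigcup_{n\in\calK}\ell_n$. This domain is simply connected, and its boundary on the sphere is locally connected. Sequences with $\Ima\zeta\to+\infty$ converge to a single prime end, which we call principal. In case (b), it is the only prime end at infinity. In case (a), the others are the left ends of the channels between consecutive cuts and of the channel below the first cut. At each of these, $g$ tends to $1$. Indeed, $\kappa^{-1}$ approaches a finite subset of $2\pi i\Z$ there, and $E(2\pi in)=2\pi iN_n$.

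Let $\varphi:G\to\UU$ be a quasiconformal homeomorphism with the Beltrami coefficient of $g$. It is a quasiconformal map of the plane followed by a Riemann map, so it extends homeomorphically to the prime ends. Normalize it so that the principal end goes to $\infty$ and the point of $\Gamma$ where $g=3$ goes to $0$. The part of $\Gamma$ beyond this point is mapped onto $(0,\infty)$. The rest of $\Gamma$, the sides of the cuts and the channel ends are mapped into $(-\infty,0)$.

The function $f=g\circ\varphi^{-1}$ is holomorphic in $\UU$ and has continuous real boundary values on $\R$. By Schwarz reflection it extends to an entire function, with $f(0)=3$. Similarly, $\varphi\circ\kappa\circ E^{-1}$ is conformal on the first quadrant and extends by reflection to a conformal map $\Psi$ on $\HH$. At points outside $\Psi(\HH)$, the values of $f$ lie in $[-1,1]$. Therefore
\begin{equation}\label{eq:Psi}
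 f\circ\Psi=\cosh\quad\text{and}\quad\Psi(\HH)=f^{-1}(\C\setminus[-1,1]).
\end{equation}

\begin{proposition}\label{prop:f}
The function $f$ is transcendental and $S(f)\subset\{-1,1\}$. It takes both values $\pm1$ infinitely often, and $f^{-1}(\{-1,1\})$ contains both critical and noncritical points. In case \textup{(a)}, $f$ has no finite asymptotic value. In case \textup{(b)}, its local degrees are at most two.
\end{proposition}
\begin{proof}
By \eqref{eq:Psi}, $f$ is a covering of infinite degree over $\C\setminus[-1,1]$. We now describe the boundary values of $\Psi$ on the intervals $J_n=2\pi i[N_n,N_{n+1}]$, $n\ge0$; those on $-J_n$ follow by symmetry. If $n\notin\calK$, the interior of $J_n$ is folded at its midpoint. If $n\in\calK$, it is mapped injectively into $\R$ and is thereby glued to the interior of $-J_n$. There are no other identifications of interior points. The endpoints go to the images of the channel ends in case (a), and to $\infty$ in case (b).

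Each of these gluings has the form $W\mapsto2\pi ij-W$ with $j\in\Z$. Hence the half-strips $\{W\in\HH:k\pi<\Ima W<(k+1)\pi\}$ are joined along their bases in pairs with indices of opposite parity. The function $\cosh$ maps the two members of a pair conformally onto opposite half-planes, and their bases onto $(-1,1)$. It follows that $f$ maps every component of the preimage of $\C\setminus\{x\in\R:|x|\ge1\}$ bijectively onto this domain. Thus $S(f)\subset\{-1,1\}$.

Let $k\pi i$ be an interior point of some $\pm J_n$. Then $f(\Psi(k\pi i))=(-1)^k$. The function $\cosh$ maps a small right half-disk about $k\pi i$ injectively onto a slit neighborhood of $(-1)^k$. So the local degree of $f$ at $\Psi(k\pi i)$ is one if $k\pi i$ is the midpoint of a folded interval, and two otherwise. In case (b), these are all the preimages of $\pm1$.

In case (a), let $n\in\calK$, and consider the image under $\Psi$ of the semicircle $|W|=2\pi N_n+\pi/2$, $\Rea W\ge0$. It is a Jordan curve that crosses each real half-axis once, so it surrounds $0$. These curves tend to infinity with $n$, because their upper halves come from arcs in $G$ tending to the principal end. On the semicircles, $\dist(W,\pi i\Z)\ge\pi/2$. Hence $|f^2-1|=|\sinh W|^2\ge c$ on the curves. A path to infinity meets all but finitely many of them, so neither $1$ nor $-1$ is an asymptotic value.
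\end{proof}

\section{Geometry of the tract and inverse-derivative sums}\label{sec:geometry}

We treat both cases together. In case (b), all statements about cuts are vacuous.

\subsection{Local estimates for the correction map}

As $y\to\infty$, we have $\gamma(y)=\beta(y)+iy+o(1)$ and $\gamma'(y)\to i$. Above a large height $v_0$, therefore, $G_0$ is the region $\{\xi+iv:\xi<b(v)\}$, where $b=\beta+o(1)$ and $b'\to0$. Let $\iota(\xi+iv)=2b(v)-\xi+iv$ be the horizontal reflection in $\Gamma$.

Put $\Lambda=\log\varphi$, so that $0<\Ima\Lambda<\pi$ on $G$. The rule $\Lambda\circ\iota=\overline\Lambda$ extends $\Lambda$ to the domain $\widetilde G$ obtained from $\{\Ima\zeta>v_0\}$ by removing the cuts and their mirror images. On $\widetilde G$, it is a quasiconformal embedding into the strip $\{|\Ima w|<\pi\}$. By Lemma~\ref{lem:g} and $b'\to0$, its dilatation tends to one as $\Ima\zeta\to\infty$. Set $\delta(\zeta)=\frac12\dist(\zeta,\partial\widetilde G)$.

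Let $Y=\{(2n+1)\pi:n\in\calK\}$ be the set of heights of the cuts. For $y_*\in Y$, write
\[
 \zeta_*=\log4+iy_*,\qquad \beta_*=\beta(y_*),\qquad \sigma(\zeta)=\sqrt{\zeta-\zeta_*},
\]
using the principal square root.

\begin{lemma}\label{lem:charts}
Fix $\alpha\in[1/2,1)$. The following estimates hold when $\Ima\zeta$ and $y_*$ are sufficiently large.
\begin{enumerate}
\item If $\zeta\in\widetilde G$ and $Z\subset D(\zeta,\delta(\zeta)/2)$, then $\diam\Lambda(Z)\le C\bigl(\diam Z/\delta(\zeta)\bigr)^\alpha$.
\item If $Z\subset G\cap D(\zeta_*,\beta_*/4)$, then $\diam\Lambda(Z)\le C\bigl(\diam\sigma(Z)/\sqrt{\beta_*}\bigr)^\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
The disk $D(\zeta,\delta(\zeta))$ lies above height $\frac12\Ima\zeta$, so $\Lambda$ is $1/\alpha$-quasiconformal on it. Lemma~\ref{lem:holder} gives (1).

The disk $D(\zeta_*,\beta_*/2)$ meets neither $\Gamma$ nor a second cut. Thus $\sigma$ maps its intersection with $G$ onto a right half-disk of radius $\sqrt{\beta_*/2}$. The map $\Lambda\circ\sigma^{-1}$ sends the diameter injectively into the line $\Ima w=\pi$. By reflection it extends to a $1/\alpha$-quasiconformal embedding of the full disk into $\{0<\Ima w<2\pi\}$. Since $1/\sqrt2<3/4$, Lemma~\ref{lem:holder} gives (2).
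\end{proof}

A cut at height $y_*$ and its mirror image lie on opposite sides of $\Gamma$, each at horizontal distance $\beta_*+O(1)$ from it. Moreover, $b(y)\sim\beta(y)\sim\beta_*$ when $|y-y_*|\le\beta(y)$. These observations give two lower bounds for $\delta$. First, for large $y$,
\begin{equation}\label{eq:delta1}
 \delta(\gamma(y))\ge cR(y),\quad\text{where }R(y)=\min\{y,\ \beta(y)+\dist(y,Y)\}.
\end{equation}
Second, let $T=\{\zeta\in G\cup\Gamma:\Ima\zeta>v_0,\ \Rea\zeta\ge-\beta(\Ima\zeta)/10\}$. Every $\zeta\in T$ of large height satisfies
\begin{equation}\label{eq:delta2}
 \delta(\zeta)\ge c\beta(\Ima\zeta)\quad\text{or}\quad|\zeta-\zeta_*|<\beta_*/5\ \text{ for some cut.}
\end{equation}

Since $\cosh2>3$, the map $\Psi$ omits $(-\infty,0]$ on $\{\Rea W>2\}$. On this half-plane define $\Phi=\log\Psi$, with the principal logarithm. For $\Ima W\ge0$,
\[
 \Phi(W)=\Lambda(\zeta(W)),\quad\text{where }\zeta(W)=\kappa(E^{-1}(W)).
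\]
Suppose that $\Rea W\ge3$, $\Ima W\ge0$ and $|W|=m(y)$, with $y$ large. Then $E^{-1}(W)=x+iy$, where $m(y)\sin(\pi x/(2\beta(y)))\ge3$. In particular, $x\ge1/m(y)$. By \eqref{eq:kappa}, we obtain $\Rea\zeta(W)\ge-2\log m(y)-2$. As $\log m=o(\beta)$, it follows that
\begin{equation}\label{eq:intube}
 \zeta(W)\in T,\qquad|\Ima\zeta(W)-y|<\pi,\qquad|\zeta(W)-\gamma(y)|\le2\beta(y).
\end{equation}

\subsection{The position and width of the tract}

For large $y$, the function $u(y)=\Lambda(\gamma(y))$ is real and increasing. Call $y$ \emph{regular} if it lies in none of the intervals $[y_*/2,2y_*]$ with $y_*\in Y$. For regular $y$, we have $R(y)\ge y/2$.

\begin{lemma}\label{lem:position}
For large $y$ and large $y_*\in Y$, the following hold.
\begin{enumerate}
\item $u(y)\asymp\log y$ and $u(2y_*)-u(y_*/2)=O((\log\log y_*)^2)$.
\item If $\Rea W\ge3$ and $|W|=m(y)$, then $|\Phi(W)-u(y)|\le C$. If $y$ is also regular, then $|\Phi(W)-u(y)|=O(\omega(y)^{-\alpha})$ for each fixed $\alpha<1$.
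\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(1) Upper bounds.} By Lemma~\ref{lem:charts}(1) and \eqref{eq:delta1}, $u$ increases by at most $C$ on $[y,y+cR(y)]$. The function $R$ is Lipschitz, so it is comparable to $R(y)$ on this interval when $c$ is small. Adding over successive intervals gives
\[
 u(y'')-u(y')\le C+C\int_{y'}^{y''}\frac{dy}{R(y)}.
\]
On $[y_*/2,2y_*]$, we have $R(y)\ge c(\beta_*+|y-y_*|)$. The integral over this interval is thus $O(\log\omega(y_*))$, and \eqref{eq:omega} gives the second assertion. Only $O(\log\log y)$ of these intervals meet $[0,y]$, and the regular heights contribute $O(\log y)$. Hence $u(y)=O(\log y)$.

\emph{The lower bound.} For $1.2y<r<1.8y$, the circle $|\zeta|=r$ meets the upper tail of $\Gamma$ exactly once, at a point of $\gamma([y,2y])$. Follow the circle counterclockwise from this point until it leaves $G$. The resulting arc ends on a cut or on the far left part of $\Gamma$, and both correspond to the negative real axis. The family of these arcs has modulus at least $(2\pi)^{-1}\log(3/2)$.

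Their images under $\Lambda$ join the segment $[u(y),u(2y)]$ to the line $\Ima w=\pi$. If this segment has length $\varepsilon<\pi$, the images cross the annulus $\varepsilon<|w-u(y)|<\pi$, so their modulus is at most $2\pi/\log(\pi/\varepsilon)$. As $\Lambda$ is quasiconformal on $G$, we conclude that $u(2y)-u(y)\ge c$. Therefore $u(y)\ge c\log y$.

\emph{(2)} By symmetry we may assume $\Ima W\ge0$. For fixed $y$, the points $\zeta(W)$ in question form an arc ending at $\gamma(y)$. By \eqref{eq:intube} and \eqref{eq:delta2}, this arc is covered by a bounded number of sets of the two kinds in Lemma~\ref{lem:charts}. Their images under $\Lambda$ have bounded diameter. The image of the arc is connected, so its diameter is bounded too. If $y$ is regular, then $\delta(\gamma(y))\ge cy$. In that case Lemma~\ref{lem:charts}(1) applies to the whole arc and gives the bound $C(\beta(y)/y)^\alpha=C\omega(y)^{-\alpha}$.
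\end{proof}

\subsection{Summability along the boundary}

\begin{lemma}\label{lem:sum}
For every $s>1$, we have $\sum_{k\in\Z}|\Phi'(4+2\pi ik)|^s<\infty$.
\end{lemma}
\begin{proof}
It suffices to consider $s\le2$ and, by symmetry, large positive $k$. Choose $\alpha<1$ such that $\tau=\alpha s\in(1,2)$. Put $W_k=4+2\pi ik$ and $Z_k=\zeta(D(W_k,1))$. Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
 |\Phi'(W_k)|\le\diam\Lambda(Z_k).
\end{equation}
Define $n$ and $j$ by
\[
 N_n\le k<N_{n+1},\qquad j=1+\min\{k-N_n,\ N_{n+1}-k\}.
\]
Each pair $(n,j)$ arises from at most two values of $k$.

Let $W\in D(W_k,1)$ and $E^{-1}(W)=x+iy$. Then
\[
 m(y)=2\pi k+O(1)\quad\text{and}\quad x=\frac{2\beta(y)}\pi\arcsin\frac{\Rea W}{m(y)}.
\]
By \eqref{eq:m}, the point $x+iy$ lies in the rectangle
\[
 \mathcal R_k=\bigl\{x+iy:c\le M_nx\le C,\ \ |M_n(y-2\pi n)-2\pi(k-N_n)|\le C\bigr\}.
\]
This rectangle has diameter $O(1/M_n)$, and its distance from $2\pi i\Z$ is at least $cj/M_n$. Hence \eqref{eq:kappader} gives $\diam Z_k\le C/j$. Also, $Z_k$ lies in $T$ at height $2\pi n+O(1)$.

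\emph{Away from the cuts.} Suppose that $Z_k$ meets none of the disks $D(\zeta_*,\beta_*/5)$. Then \eqref{eq:delta2}, \eqref{eq:cauchy} and Lemma~\ref{lem:charts}(1) give
\[
 |\Phi'(W_k)|^s\le C\bigl(j\beta(2\pi n)\bigr)^{-\tau}.
\]
This is summable over $j$ and $n$, because $\tau>1$ and $\beta(y)=y^{1-o(1)}$.

\emph{Near a cut.} Suppose that $Z_k$ meets $D(\zeta_*,\beta_*/5)$, where $\zeta_*$ is the tip of the cut $\ell_{n_*}$. Then $Z_k\subset D(\zeta_*,\beta_*/4)$, and $l=1+|n-n_*|$ is at most $\beta_*$. For $0<\Rea t\le1$, we claim that
\[
 |(\sigma\circ\kappa)'(t)|=\frac{|\kappa'(t)|}{2|\kappa(t)-\zeta_*|^{1/2}}
 \le\frac{C}{\dist(t,2\pi i\Z)\,(1+|t-iy_*|)^{1/2}} .
\]
Near $iy_*$, this holds because $\kappa-\zeta_*$ continues analytically to that point with a double zero. Outside a fixed neighborhood of $iy_*$, the function $\kappa$ stays away from $\zeta_*$. Together with \eqref{eq:kappa}, this gives $|\kappa(t)-\zeta_*|\ge c(1+|t-iy_*|)$ there, and the claim follows from \eqref{eq:kappader}. By periodicity, the constants do not depend on the cut.

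Integrating over segments in $\mathcal R_k$, we obtain $\diam\sigma(Z_k)\le C/(j\sqrt l)$. By \eqref{eq:cauchy} and Lemma~\ref{lem:charts}(2), the indices associated with this cut contribute at most
\[
 C\sum_{1\le l\le\beta_*}\ \sum_{j\ge1}\bigl(j\sqrt{l\beta_*}\bigr)^{-\tau}\le C\beta_*^{1-\tau}.
\]
The numbers $\beta_*$ grow doubly exponentially along the sequence of cuts, so these contributions have a finite sum.
\end{proof}

\subsection{Estimates for polynomial postcompositions}

The next proposition contains all the quantitative information needed later.

\begin{proposition}\label{prop:estimates}
Let $Q$ be a nonconstant polynomial and $F=Q\circ f$.
\begin{enumerate}
\item For $s>1$ and $\varepsilon>0$, we have $L_s(F,w)=O\bigl((\log|w|)^{1-s+\varepsilon}\bigr)$ as $w\to\infty$.
\item There are $R_1>0$ and $\calN\subset\mathbb N$, with $\sum_{j\in\calN}j^{-\varepsilon}<\infty$ for every $\varepsilon>0$, such that the following holds. As $j\to\infty$ outside $\calN$, the numbers
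\[
 \theta_j=\sup\{|\arg z|:|F(z)|\ge R_1,\ j\le\log|z|\le j+1\}
\]
tend to zero and satisfy $\theta_j=O(j^{-p'})$ for every $p'<p$.
\item If $d>1$, then $\log\log M(r,F)=O(\omega(r)\log r)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We may assume $s'=1+\varepsilon<s$. Let $X=\Rea W\ge4$. Since $\Phi$ is univalent on $\{\Rea W>2\}$, Koebe's distortion theorem gives, for each fixed exponent $t>0$,
\[
 \sum_{k\in\Z}|\Phi'(W+2\pi ik)|^t\asymp\int_\R|\Phi'(X+iy)|^t\,dy .
\]
The image of $\Phi$ lies in a strip, so $|\Phi'(W)|\le C/X$ by the Schwarz--Pick lemma. Thus $|\Phi'|^{s'}$ is bounded and subharmonic on $\{\Rea W\ge4\}$, and it is majorized by the Poisson integral of its boundary values. Fubini's theorem now yields
\[
 \int_\R|\Phi'(X+iy)|^s\,dy\le CX^{s'-s}\int_\R|\Phi'(X+iy)|^{s'}dy
 \le CX^{s'-s}\int_\R|\Phi'(4+iy)|^{s'}dy .
\]
The last integral is finite by Lemma~\ref{lem:sum}. For $w=\cosh W$, we have $X=\log|w|+O(1)$, and \eqref{eq:Psi} gives
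\[
 L_s(f,w)=|\coth W|^s\sum_{k\in\Z}|\Phi'(W+2\pi ik)|^s .
\]
This proves (1) for $f$. For large $w$, the solutions of $Q(w')=w$ satisfy $\log|w'|\asymp\log|w|$ and $|w'Q'(w')|\asymp|w|$. The chain rule then gives (1) for $F$.

(2) Choose $R_1$ such that $|F(z)|\ge R_1$ implies $|f(z)|\ge e^3$. Such a point has the form $z=\Psi(W)$ with $\Rea W\ge3$. Write $|W|=m(y)$. If $|z|$ is large, so is $y$, and Lemma~\ref{lem:position} gives
\begin{equation}\label{eq:logz}
 \log|z|=u(y)+O(1)\asymp\log y .
\end{equation}
Let $\calN$ consist of the positive integers $j$ for which $[j,j+1]$ contains such a value $\log|z|$ with $y$ not regular. For the $k$th cut, $\log y_*\asymp2^k$. By Lemma~\ref{lem:position}(1), this cut contributes $O(k^2)$ integers to $\calN$, all comparable to $2^k$. Hence $\sum_{j\in\calN}j^{-\varepsilon}<\infty$. For large $j\notin\calN$, Lemma~\ref{lem:position}(2) gives $|\arg z|=O(\omega(y)^{-\alpha})$, with $\log y\asymp j$. As $\alpha<1$ is arbitrary, both assertions about $\theta_j$ follow from $\omega\to\infty$ and \eqref{eq:omega}.

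(3) For the same points, $\log|F(z)|\le Cm(y)$, and $y\le|z|^C$ by \eqref{eq:logz}. If $d>1$, then $\omega(r^C)=O(\omega(r))$. The last estimate in \eqref{eq:m} proves (3).
\end{proof}

\section{The Hausdorff dimension of the escaping set}\label{sec:escaping}

\begin{proposition}\label{prop:escaping}
For every nonconstant polynomial $Q$, the function $F=Q\circ f$ satisfies $\dimH I(F)=d$.
\end{proposition}
\begin{proof}
\emph{The lower bound.} For $d=1$, use \eqref{eq:range}. For $d>1$, Proposition~\ref{prop:estimates}(3) allows us to apply \ref{F:growth} with $q=p+1$, and $1+1/q=d$.

\emph{The upper bound.} We may assume $d<2$. Fix $s>d$, and choose $p'\in(0,p)$ and $\varepsilon\in(0,s-1)$ such that
\[
 (s-1)(1+p')>1+\varepsilon .
\]
By Proposition~\ref{prop:estimates}(1), the hypotheses of Lemma~\ref{lem:cover} hold for some large $R\ge R_1$. Let $A_j$ be the part of $X_R$ where $j\le\log|z|\le j+1$. For $j\notin\calN$, Proposition~\ref{prop:estimates}(2) shows that $A_j$ is covered by $O(j^{p'})$ disks $\widehat D(w,j^{-p'})$ with $w\in A_j$. For $j\in\calN$, cover it by $O(1)$ disks $\widehat D(w,1)$ with $w\in A_j$. The sum in Lemma~\ref{lem:cover}(2) is then at most
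\[
 C\sum_{j\ge1}j^{p'(1-s)}j^{1-s+\varepsilon}+C\sum_{j\in\calN}j^{1-s+\varepsilon}<\infty .
\]
Thus $\dimH I(F)\le s$ for every $s>d$.
\end{proof}

\section{The Hausdorff dimension of the non-escaping set}\label{sec:nonescaping}

Every function $F=Q\circ f$ inherits property (a) or (b) from $f$. It has the growth stated in Theorem~\ref{thm:main} by Proposition~\ref{prop:estimates}(3), and escaping dimension $d$ by Proposition~\ref{prop:escaping}. It also has critical points, so it is not of the form $ae^{bz}+c$ and has at least two singular values.

It therefore remains to choose $Q$ so that $F$ has at most two singular values, has non-escaping dimension $h$, and is of disjoint type if $h<2$.

\subsection{The case \texorpdfstring{$1<h<2$}{1 < h < 2}}

Choose $P(z)=z^2+a$ by \ref{F:quadratic}, and fix $t$ with $h<t<\dimH J(P)$. Note that $a\ne0$. The orbit $V$ of $0$ is a finite set of algebraic numbers, and it contains the critical values of all iterates of $P$.

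\begin{lemma}\label{lem:localsum}
Let $w\notin V$, and let $A$ be a bounded open set meeting $J(P)$. Then, as $n\to\infty$,
\[
 \min_{P^n(\xi)=w}|(P^n)'(\xi)|\to\infty\quad\text{and}\quad
 \sum_{\xi\in A,\ P^n(\xi)=w}|(P^n)'(\xi)|^{-t}\to\infty .
\]
\end{lemma}
\begin{proof}
Fix $w_0\in J(P)$ and a simply connected domain in $\C\setminus V$ containing $w$ and $w_0$. All inverse branches $\phi$ of all iterates are defined on this domain. Koebe distortion gives
\[
 |\phi'(w)|\asymp|\phi'(w_0)|\quad\text{and}\quad|\phi(w)-\phi(w_0)|\le C|\phi'(w_0)|.
\]
As $P$ is hyperbolic, $\phi'(w_0)\to0$ uniformly as $n\to\infty$. This proves the first limit and shows that the sets $P^{-n}(w)$ approach $J(P)$. By \ref{F:bowen}, the sum over all of $P^{-n}(w)$ tends to infinity.

Choose $k$ such that the open set $P^k(A)$ contains $J(P)$. For large $n$, every point of $P^{-n}(w)$ has a $P^k$-preimage in $A$. Since $(P^k)'$ is bounded on $A$, the second limit follows.
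\end{proof}

\noindent\emph{Step 1. Functions with two singular values.}
Put $f_1=a(f-1)^2/4$. By \eqref{eq:composition} and $f(0)=3$,
\[
 S(f_1)\subset\{0,a\}\subset V\quad\text{and}\quad f_1(0)=a .
\]
The point $a$ is interior to the filled Julia set $K(P)$. Hence $f_1(\overline{D(0,\rho)})\subset K(P)$ for some $\rho>0$. Let $B$ be a polynomial given by \ref{F:belyi} for $V$. Choose $0<\eta<\rho/2$ such that $\eta|B|<\rho/2$ on $K(P)$, and define
\[
 F_n=\eta\,B\circ P^n\circ f_1 .
\]
None of $\rho$, $B$ and $\eta$ depends on $n$. By \eqref{eq:composition} and the invariance of $V$ and $K(P)$,
\begin{equation}\label{eq:disjoint}
 S(F_n)\subset\{0,\eta\}\subset D(0,\rho/2)\quad\text{and}\quad F_n\bigl(\overline{D(0,\rho)}\bigr)\subset D(0,\rho/2).
\end{equation}
For $0<|\lambda|<2$, the disk $D(0,\rho)$ thus contains $S(\lambda F_n)$ and is mapped compactly into itself by $\lambda F_n$. It lies in the immediate basin of an attracting fixed point, so $\lambda F_n$ is of disjoint type.

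\medskip\noindent\emph{Step 2. A large repeller.}
Choose $z_1\notin\{0,\eta\}$ with $f_1(z_1)\in J(P)$. Since $J(P)\cap V=\varnothing$, this point is not critical for $f_1$. Take $r>0$ such that $D(z_1,2r)$ avoids $0$, $\eta$ and the critical points of $f_1$. Choose $w$ with $\eta B(w)=z_1$. Then $w\notin V$ and $B'(w)\ne0$.

Apply Lemma~\ref{lem:localsum} with $A=f_1(D(z_1,r/2))$. For every $\xi\in A\cap P^{-n}(w)$, select $z_\xi\in D(z_1,r/2)$ with $f_1(z_\xi)=\xi$. Then
\[
 F_n(z_\xi)=z_1\quad\text{and}\quad|F_n'(z_\xi)|\asymp|(P^n)'(\xi)|,
\]
with constants independent of $n$ and $\xi$. By \eqref{eq:disjoint}, there is an inverse branch $\phi_\xi$ of $F_n$ on $D(z_1,2r)$ taking $z_1$ to $z_\xi$. Different branches have disjoint images. On the closed disk $D_1=\overline{D(z_1,r)}$, Koebe distortion gives
\[
 \frac{c\,|z-z'|}{|(P^n)'(\xi)|}\le|\phi_\xi(z)-\phi_\xi(z')|\le\frac{C\,|z-z'|}{|(P^n)'(\xi)|}.
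\]
By Lemma~\ref{lem:localsum}, we can fix $n$ so large that the finitely many maps $\phi_\xi$ are contractions of $D_1$ into itself and
\[
 \sum_\xi\left(\frac{c}{|(P^n)'(\xi)|}\right)^t>1 .
\]
Their limit set has dimension at least $t$ \cite[Proposition~9.7]{Falconer}. It is compact and invariant under $F_n$, and the derivatives of the iterates tend to infinity on it. It is therefore contained in $J(F_n)\setminus I(F_n)$.

\medskip\noindent\emph{Step 3. The intermediate value.}
With this $n$, put
\[
 \mathfrak h(\lambda)=\dimH\bigl(J(\lambda F_n)\setminus I(\lambda F_n)\bigr),\qquad0<\lambda\le1 .
\]
This function is continuous by Lemma~\ref{lem:continuity}, and $\mathfrak h(1)\ge t>h$ by Step~2.

Fix $s\in(1,h)$. By Proposition~\ref{prop:estimates}(1),
\[
 L_s(\lambda F_n,w)=L_s(F_n,w/\lambda)\to0\quad\text{as }\lambda\to0,
\]
uniformly for $|w|\ge\rho$. Together with \eqref{eq:disjoint}, this shows that Lemma~\ref{lem:cover} applies to $\lambda F_n$ with $R=\rho$ when $\lambda$ is small. The disk $D(0,\rho)$ lies in the Fatou set, so $J(\lambda F_n)\subset X_\rho$. Part (1) of that lemma gives $\mathfrak h(\lambda)\le s<h$.

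Hence $\mathfrak h(\lambda)=h$ for some $\lambda\in(0,1)$. The function $F=\lambda F_n$ has the form $Q\circ f$ and has all the required properties.

\subsection{The case \texorpdfstring{$h=2$}{h = 2}}

By Proposition~\ref{prop:f}, there is a point $z_1$ with $f(z_1)=\nu\in\{-1,1\}$ and $f'(z_1)\ne0$. The set $f^{-1}(\nu)$ is unbounded, so it contains a point $z_2$ with $|z_2-z_1|\,|f'(z_1)|>2$. Put
\[
 F=z_1+\frac{z_2-z_1}{2}\,(1-\nu f).
\]
Then $S(F)\subset\{z_1,z_2\}$, $F(z_1)=F(z_2)=z_1$ and $|F'(z_1)|>1$. By \ref{F:plane}, $J(F)=\C$.

The set $\calN$ in Proposition~\ref{prop:estimates}(2) has density zero, and $\theta_j\to0$ outside it. Thus \ref{F:area} applies with $R=R_1$, and $I(F)$ has zero area. Consequently $J(F)\setminus I(F)$ has dimension two. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
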